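\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}{Example}

\begin{document}

\title{Linked Partitions without $k$-Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noncrossing linked partitions of $[n+1]$ are counted by the large Schr\"oder number $r_n$. This is a theorem of Dykema, for which Chen, Wu and Yan found a bijective proof. We extend the enumeration to linked partitions with no $k$ mutually crossing arcs. For $k=3$ we obtain the generating function in closed form, in terms of two elliptic integrals and the Eisenstein series $E_4$. It is D-algebraic but not D-finite. For every $k$ we determine the number of these linked partitions up to a bounded factor, and we prove that their generating function by size and number of components is not D-finite when $k\geq 3$. We also show that $r_n$ is the largest number of noncrossing linked partitions over all arrangements of $[n+1]$ on a circle, and we find the arrangements that attain it.
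\end{abstract}

\section{Introduction}

In a partition of $[n]=\{1,2,\dots,n\}$ the blocks are disjoint, while in a linked partition they may overlap slightly. Precisely, a \emph{linked partition} of $[n]$ is a collection of nonempty blocks with union $[n]$ such that any element common to two blocks is the minimum of exactly one of them, and that one is not a singleton. Its \emph{linear representation} joins the minimum of each block by an arc to every other element of the block. This identifies the linked partitions of $[n]$ with the $n!$ graphs on $[n]$ in which each vertex is the righthand endpoint of at most one arc \cite{CWY}. The vertices that are not righthand endpoints are the \emph{singly covered minimal elements}. Their number $s(\pi)$ is also the number of connected components of the linked partition $\pi$.

\begin{defi}
Let $k\geq 2$. A \emph{$k$-crossing} is a set of arcs $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k<j_1<\dots<j_k$. A linked partition is \emph{$k$-noncrossing} if it has no $k$-crossing. We write $NCL_k(n)$ for the set of $k$-noncrossing linked partitions of $[n]$, and
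$$
F_k(t,c)=\sum_{n\geq 0}t^n\sum_{\pi\in NCL_k(n+1)}c^{\,s(\pi)-1}.
$$
\end{defi}

The case $k=2$ arose in free probability, where Dykema \cite{Dykema} proved that $|NCL_2(n+1)|$ is the large Schr\"oder number $r_n$. Chen, Wu and Yan \cite{CWY} constructed a bijection $\phi$ from $NCL_2(n+1)$ to the Schr\"oder paths of length $n$, which gives
\begin{equation}\label{k2}
F_2(t,c)=\frac{1-ct-\sqrt{(1-ct)^2-4t}}{2t}.
\end{equation}
A second bijection, with colored Motzkin paths, is due to Chen and Wang \cite{CW}.

For larger $k$ the known results concern equidistribution. De Mier \cite{deMier} showed that $k$-noncrossing and $k$-nonnesting linked partitions are equinumerous. The latter are the inversion sequences avoiding the pattern $0\,k\cdots2\,1$, which were counted for $k=2$ in \cite{CMSW}. Chen, Guo and Pang \cite{CGP} proved that the crossing number and the nesting number have a symmetric joint distribution. Their theorem was extended to stack polyominoes by Guo and Poznanovi\'c \cite{GP} and to moon polyominoes by Bloom and Saracino \cite{BS}. These papers do not evaluate the numbers involved, and we know of no published generating function or growth rate for $NCL_k(n)$ with $k\geq3$.

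Recall that a series is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients, that is, if its coefficients are \emph{P-recursive}. It is \emph{D-algebraic} if it satisfies a nontrivial polynomial differential equation. For ordinary set partitions, Bousquet-M\'elou and Xin \cite{BX} proved that the $3$-noncrossing ones have a D-finite generating function. Linked partitions turn out to behave differently.

Section 2 treats all $k\geq3$. We prove that
$$
|NCL_k(n)|\asymp\left(\frac{\beta^k}{(\beta-1)^{k-2}}\right)^{\!n} n^{-\alpha},
\qquad \beta=\frac{k+\sqrt{k^2+4}}2,
$$
where $\asymp$ means that the ratio of the two sides stays between positive constants, and $\alpha$ is given by the first Dirichlet eigenvalue of an explicit spherical simplex. We then show that \eqref{k2} is the only D-finite member of the family of bivariate series $F_k(t,c)$. For $k=3$ the specialization $c=1$ is not D-finite either. We have not been able to decide this last point for $k\geq4$.

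In Section 3 we solve the case $k=3$ exactly. For $c=1$ the result reads
$$
\sum_{n\geq0}|NCL_3(n+1)|\,t^n=\frac1{240\,t^3}\left(1+220t-402t^2+436t^3+t^4-\frac{E_4(Q)}{\Omega^4}\right),
$$
where $\Omega$ and $\Omega\log Q$ are explicit elliptic integrals depending on $t$. In Section 4 we return to $k=2$ and let the vertices stand on a circle in any order. The Schr\"oder count then becomes an inequality, with equality exactly for the unimodal orders.

\section{$k$-Noncrossing linked partitions}

In this section we encode $k$-noncrossing linked partitions by sequences of shapes, and compare these sequences with a random walk in a cone. Throughout, $d=k-1$, and $f_n$ denotes the coefficient of $t^n$ in $F_k(t,c)$. For Young tableaux and Schur functions we refer to \cite[Chap.~7]{Stan}.

\subsection{Sequences of shapes}

A \emph{Schr\"oder sequence} of length $n$ is a sequence of shapes
$$
\emptyset=\lambda^1\subseteq\nu^1\supseteq\lambda^2\subseteq\nu^2\supseteq\dots\subseteq\nu^n\supseteq\lambda^{n+1}=\emptyset
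$$
in which each $\nu^j/\lambda^j$ is a horizontal strip and each $\nu^j/\lambda^{j+1}$ has at most one box. Its weight has one factor $c$ for each $j$ with $\lambda^{j+1}=\nu^j$. The following correspondence is a case of the known ones for fillings of Ferrers shapes \cite{Kratt,deMier,Rubey}, which go back to \cite{CDDSY}. We include it for completeness.

\medskip
\noindent\underline{\bf A map $\psi$ from linked partitions to Schr\"oder sequences.}\\
Let $\pi$ be a linked partition of $[n+1]$. List the arcs $(a,b)$ with $a\leq j<b$ in decreasing order of $b$, and let $w_j$ be the word formed by their lefthand endpoints. Let $P_j$ be the tableau obtained from $w_j$ by row insertion. Take $\nu^j$ to be the shape of $P_j$, and $\lambda^j$ the shape that remains when the entries $j$ are deleted.

\begin{prop}\label{bij}
The map $\psi$ is a bijection from $NCL_k(n+1)$ to the Schr\"oder sequences of length $n$ whose shapes have at most $d$ rows. The weight of $\psi(\pi)$ is $c^{s(\pi)-1}$.
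\end{prop}
\begin{proof}
The word $w_j$ arises from $w_{j+1}$ by deleting the letters $j+1$, and then appending $a$ if $(a,j+1)$ is an arc. Deleting the largest letters commutes with insertion. Hence $P_j$ arises from $P_{j+1}$ by deleting a horizontal strip and inserting at most one letter. So $\psi(\pi)$ is a Schr\"oder sequence of the stated weight.

These steps can be undone from the shapes alone. Start with the empty tableau. For $j=1,\dots,n$, fill $\nu^j/\lambda^j$ with the letter $j$. If $\nu^j/\lambda^{j+1}$ is a box, reverse the insertion from that box, and draw the arc $(a,j+1)$, where $a\leq j$ is the ejected letter. Thus $\psi$ is a bijection from all linked partitions to all Schr\"oder sequences.

Finally, $\pi$ has a $k$-crossing if and only if some $w_j$ has a strictly decreasing subsequence of length $k$. By Schensted's theorem this means that some $\nu^j$ has at least $k$ rows.
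\end{proof}

For $k=2$, read an added box as a North step, a removed box as an East step, and an equality $\lambda^{j+1}=\nu^j$ as a diagonal step. Then $\psi$ is the bijection $\phi$ of \cite{CWY}.

\subsection{Asymptotic enumeration}

Let $k\geq3$ and $c>0$, and put
$$
\beta=\frac{k+\sqrt{k^2+4c}}2,\qquad \mu=\frac{\beta^k}{(\beta-1)^{k-2}},\qquad \eta=\sqrt{\frac{2\beta-k}{2\beta-1}}.
$$
Note that $c=\beta^2-k\beta$. Consider the cone
$$
\Gamma=\Big\{z\in\mathbb R^d:\ z_1>z_2>\dots>z_d>(1-\eta)\,\frac{z_1+\dots+z_d}{d}\Big\}.
$$
Let $\Lambda$ be the first Dirichlet eigenvalue of the spherical Laplacian on $\Gamma\cap\mathbb S^{d-1}$, and put
\begin{equation}\label{alpha}
\alpha=1+\sqrt{\Lambda+(d/2-1)^2}.
\end{equation}

\begin{thm}\label{asym}
For fixed $k\geq3$ and $c>0$ we have $f_n\asymp\mu^nn^{-\alpha}$. For fixed $k$, the exponent $\alpha$ is a strictly decreasing function of $c$.
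\end{thm}

We use the following case of the local limit theorem for walks in cones \cite[Theorems 1 and 6, and Remark 4]{DW}. Here $e_1,\dots,e_d$ are the unit vectors.

\begin{thm}[Denisov and Wachtel]\label{DW}
Let $X$ be a random vector in $\mathbb Z^d$, $d\geq2$, with mean zero and with finite support containing $0,\pm e_1,\dots,\pm e_d$. Let $M$ be an invertible linear map such that the covariance matrix of $MX$ is scalar. Let $W\neq\mathbb R^d$ be an open convex cone, and let $\rho\in W\cap\mathbb Z^d$ be joined to each of $2\rho,3\rho,\dots$ by unit steps inside $W$. Then the probability that the walk from $\rho$ with increments distributed as $X$ stays in $W$ for $n$ steps and ends at $\rho$ is asymptotic to a positive constant times $n^{-\alpha}$. Here $\alpha$ is given by \eqref{alpha}, with $\Lambda$ the first Dirichlet eigenvalue of $MW\cap\mathbb S^{d-1}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{asym}]
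We first replace horizontal strips by bounded steps. For a shape $\lambda$ with at most $d$ rows, let $a_\lambda(y)=\det\big(y_i^{\lambda_j+d-j}\big)$. These form a basis of the antisymmetric polynomials in $y_1,\dots,y_d$. Multiplication by $y_1+\dots+y_d$ adds a box to $\lambda$ in all possible ways. Let $V$ be the operator that applies, in each of the $d$ variables, the linear map
$$
p(y)\longmapsto\frac{y\,p(y)-p(1)}{y-1},\qquad\text{that is,}\qquad y^m\longmapsto 1+y+\dots+y^m .
$$
Subtracting from each column of the determinant the next one, we see that $Va_\nu(y)=\sum a_\lambda(y)$, summed over the horizontal strips $\nu/\lambda$. Write
$$
\big(V\circ(c+y_1+\dots+y_d)\big)^n a_\emptyset(y)=\sum_\lambda m_n(\lambda)\,a_\lambda(y).
$$
All $m_n(\lambda)$ are nonnegative. Reading Schr\"oder sequences backwards gives $f_n=m_n(\emptyset)$.

Divide this polynomial by $a_\emptyset(y)$ and set all $y_i=1$. The result is
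$$
g_n=\sum_\lambda m_n(\lambda)\,s_\lambda(1,\dots,1).
$$
The Schur function value $s_\lambda(1,\dots,1)$ counts the ways to reduce $\lambda$ to $\emptyset$ by removing $d$ horizontal strips in turn. Therefore
\begin{equation}\label{fg}
f_n\leq g_n\leq c^{-d}f_{n+d}.
\end{equation}

Now substitute $y_i=1+z_i$. The Vandermonde determinant $a_\emptyset$ is unchanged, the multiplier becomes $c+d+z_1+\dots+z_d$, and $V$ acts in each variable by $1\mapsto1$ and $z^m\mapsto z^m+z^{m-1}$ for $m\geq1$. Moreover, $g_n$ is the coefficient of $a_\emptyset(z)$ in the basis $\{a_\lambda(z)\}$. Let
$$
W=\{z\in\mathbb R^d:z_1>\dots>z_d>0\},\qquad\rho=(d,d-1,\dots,1),
$$
and represent $\lambda$ by the point $\lambda+\rho$. Then $g_n$ is the total weight of the walks from $\rho$ to $\rho$ that make $n$ double steps and lie in $W$ after every half step. The first half of a double step is a vector $\xi\in\{0,e_1,\dots,e_d\}$, and the second half is $-\varepsilon$ with $\varepsilon\in\{0,1\}^d$. The choice $\xi=0$ has weight $c+d$, and all other choices have weight $1$.

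Let $h_n$ be the corresponding total weight when the walk is required to lie in $W$ only after complete double steps. If such a walk is translated by $\rho$, its consecutive coordinates differ by at least $2$ after each double step, so it lies in $W$ after every half step as well. We can go from $\rho$ to $2\rho$ in $d(d+1)/2$ double steps, one box at a time, and return in the same number, with total weight at least $1$. Hence
\begin{equation}\label{gh}
g_n\leq h_n\leq g_{n+d(d+1)}.
\end{equation}

Multiply the weight of each step by $(\beta-1)^\ell$, where $\ell$ is the sum of its coordinates. This does not change the weight of a closed walk. Since $c+d+d(\beta-1)=\beta(\beta-1)$, the total weight of all double steps becomes
$$
\beta(\beta-1)\Big(\frac\beta{\beta-1}\Big)^d=\mu .
$$
After division by $\mu$, the variables $\xi,\varepsilon_1,\dots,\varepsilon_d$ are independent, and $\Pr(\xi=e_i)=\Pr(\varepsilon_i=1)=1/\beta$. So $X=\xi-\varepsilon$ has mean zero and covariance matrix $\beta^{-2}\big((2\beta-1)I-J\big)$, where $J$ is the all-ones matrix. Let $M$ multiply $(1,\dots,1)$ by $1/\eta$ and fix its orthogonal complement. Then $MX$ has scalar covariance and $MW=\Gamma$. Theorem \ref{DW} gives $h_n\asymp\mu^nn^{-\alpha}$, and the estimate for $f_n$ follows from \eqref{fg} and \eqref{gh}.

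Finally, $\eta$ is strictly increasing in $c$, and $z_1+\dots+z_d>0$ on $\Gamma$. So when $c$ increases, $\Gamma$ grows by a set with nonempty interior. By strict domain monotonicity, $\Lambda$ and hence $\alpha$ decrease strictly.
\end{proof}

\begin{ex}\label{ex3}
For $c=1$ and $k=3,4,5$, the growth rate $\mu$ is about $15.65$, $30.75$ and $51.22$. When $k=3$, the cone $\Gamma$ is a plane sector of angle $\theta$ with $\tan\theta=\eta$. Thus $\alpha=1+\pi/\theta$ and $2\cos2\theta=1/(\beta-1)$. For $c=1$ this gives
$$
\mu=\frac{47+13\sqrt{13}}6,\qquad \alpha=1+\frac{2\pi}{\arccos\big((\sqrt{13}-1)/12\big)}=5.647\ldots
$$
The number $2\cos 2\theta$ has minimal polynomial $3x^2+x-1$, so it is not an algebraic integer. Hence $\theta/\pi$ and $\alpha$ are irrational.
\end{ex}

\subsection{Failure of D-finiteness}

Irrational exponents were used to rule out D-finiteness for plane walks by Bostan, Raschel and Salvy \cite{BRS}; see \cite{BBM} for the version with two-sided bounds. For $k\geq4$ we have no closed formula for $\alpha$, and we use its dependence on $c$ instead.

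A \emph{$G$-function} is a D-finite series with coefficients in a number field such that the conjugates of the $n$-th coefficient, and the common denominator of the first $n$ coefficients, grow at most exponentially. By the theorem of Andr\'e, Chudnovsky and Katz \cite[\S3]{Andre}, its minimal differential equation has only regular singularities, with rational exponents.

\begin{thm}\label{nonD}
For every $k\geq3$, the series $F_k(t,c)$ satisfies no nontrivial linear differential equation in $t$ with coefficients in $\mathbb C[t,c]$. Moreover, the sequence $|NCL_3(n)|$ is not P-recursive.
\end{thm}
\begin{proof}
Let $c\geq1$. Fix an integer $m$ larger than the value of $\alpha$ at $c=1$, so that $m>\alpha$. Put $G=\partial_t^mF_k$ and $w=1-\mu t$. By Theorem \ref{asym},
\begin{equation}\label{blow}
G\asymp w^{r}\quad\text{as }w\to0^+,\qquad\text{where } r=\alpha-m-1 .
\end{equation}
Suppose that $c$ is algebraic and that $G$ is D-finite for this value of $c$. Since $f_n$ is a polynomial in $c$ of degree at most $n$, with nonnegative integer coefficients whose sum grows exponentially, $G$ is a $G$-function. So for small $w>0$ it is a finite sum of terms $w^q(\log w)^jp(w)$, with $q\in\mathbb Q$ and $p$ holomorphic at $0$. By \eqref{blow}, the leading term of this expansion is a nonzero constant times $w^r$. In particular $r$ is rational. Together with Example \ref{ex3}, this proves the second assertion.

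Now suppose that $F_k$ satisfies an equation as in the first assertion. Then so does $G$, and since $G\in\mathbb Q[c][[t]]$ we may take the coefficients in $\mathbb Q[t,c]$. Both $c$ and $\mu$ are rational functions of $\beta$ over $\mathbb Q$. Regard $\beta$ as an indeterminate, substitute $t=(1-w)/\mu$, clear denominators, and multiply by a suitable power of $w$. The equation takes the form
$$
\sum_{j\geq0}w^j\chi_j\Big(\beta,\,w\frac{\partial}{\partial w}\Big)G=0,
$$
where the $\chi_j$ are polynomials over $\mathbb Q$ and $\chi_0\neq0$.

Specialize $\beta$ to a real algebraic number larger than $k+1$ whose degree exceeds $\deg\chi_0$. Then $c>1$ is algebraic and the equation remains nontrivial. By the first paragraph $r$ is rational, and the coefficient of $w^r$ gives $\chi_0(\beta,r)=0$. By the choice of the degree of $\beta$, the polynomial $\chi_0(\,\cdot\,,r)$ vanishes identically. This can happen for only finitely many $r$. But there are infinitely many such $\beta$, and by Theorem \ref{asym} they give distinct values of $r$, a contradiction.
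\end{proof}

\textsc{Remark}. It follows that $F_k(t,c)$ is not D-finite for any transcendental value of $c$, since an equation for such a value could be chosen over $\mathbb Q(c)$. To treat $c=1$ for a given $k\geq4$, it would be enough to show that $\alpha$ is irrational.

\section{3-Noncrossing linked partitions}

This section gives the generating function for $k=3$. Fix $c>0$, let $t>0$ be small, and put
$$
b=1-ct,\qquad \Delta(x)=(x^2-bx+t)^2-4tx^2(1-x).
$$
The polynomial $\Delta$ is positive at $0$, $\frac12$ and $1$. It is negative at the two roots of $x^2-bx+t$, which lie in $(0,2t)$ and $(\frac12,1)$. So it has four simple roots $0<x_1<x_2<x_3<x_4<1$, with $x_1<2t$. Define
$$
\Omega=\frac1\pi\int_{x_1}^{x_2}\frac{dx}{\sqrt{-\Delta(x)}},\qquad
\delta=\int_0^{x_1}\frac{dx}{\sqrt{\Delta(x)}},\qquad Q=e^{-2\delta/\Omega}.
$$
As $t\to0$ the roots tend to $0,0,1,1$, and hence $\Omega\to1$. Recall the Eisenstein series
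$$
E_4(Q)=1+240\sum_{m\geq1}\frac{m^3Q^m}{1-Q^m}.
$$

\begin{thm}\label{exact}
For all sufficiently small $t>0$,
$$
F_3(t,c)=\frac1{240\,t^3}\left(b^4+224\,tb^2-216\,t^2b+256\,t^2-\frac{E_4(Q)}{\Omega^4}\right).
$$
\end{thm}

The proof follows Tutte's method of invariants, in the form developed for quadrant walks by Bernardi, Bousquet-M\'elou and Raschel \cite{BBR}. That method requires a decoupling function, which exists only for exceptional models. Identity \eqref{dec} below provides one for linked partitions. Let
$$
K(x,y)=xy(1-x)(1-y)-t(cxy+x+y).
$$

\begin{lem}\label{inv}
For small $t$ there is a function $I$, holomorphic for $0<|x|<\frac12$, with
\begin{equation}\label{Iexp}
I(x)=\frac{t^2}{x^2}-\frac{tb}x-(b-t)x+\big(1-tF_3(t,c)\big)x^2+O(x^3),
\end{equation}
such that $I(x)=I(y)$ whenever $K(x,y)=0$ and $0<|x|,|y|<\frac12$.
\end{lem}
\begin{proof}
This time we read Schr\"oder sequences forwards. Encode a shape $\lambda$ with at most two rows by $x^{\lambda_1+1}y^{\lambda_2}-x^{\lambda_2}y^{\lambda_1+1}$. Adding a horizontal strip (by Pieri's rule) and removing a box correspond to the operators
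$$
Hp=\frac{p}{(1-x)(1-y)},\qquad Dp=\frac{p-p(0,y)}x+\frac{p-p(x,0)}y .
$$
Consider the antisymmetric series
$$
\Phi(x,y)=\sum_{n\geq0}t^n\big(H(c+D)\big)^nH\,(x-y).
$$
By Proposition \ref{bij}, the coefficient of $x^1y^0$ in $\Phi$ is $F_3(t,c)$. For the norm $\sum|p_{ij}|2^{-i-j}$, both $H$ and $D$ have norm at most $4$. So $\Phi$ is holomorphic for $|x|,|y|<\frac12$ as soon as $4t(c+4)<1$.

Put $R(x)=x\,\Phi(x,0)=F_3(t,c)x^2+O(x^3)$. Multiplying the relation $(1-x)(1-y)\Phi=x-y+t(c+D)\Phi$ by $xy$, and using antisymmetry, we get
\begin{equation}\label{ker}
K(x,y)\,\Phi(x,y)=xy(x-y)-tR(x)+tR(y).
\end{equation}
Let $S(x)=t^2/x^2-tb/x-(b-t)x+x^2$. We claim that
\begin{equation}\label{dec}
xy(x-y)=S(x)-S(y)+\frac{(x-y)(xy-t)}{x^2y^2}\,K(x,y).
\end{equation}
Indeed, with $s=x+y$ and $p=xy$ we have $K=p(b-s+p)-ts$, and
\begin{align*}
\frac{S(x)-S(y)}{x-y}&=-\frac{t^2s}{p^2}+\frac{tb}p-b+t+s,\\
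\frac{(p-t)K}{p^2}&=\frac{t^2s}{p^2}-\frac{tb}p+b-t-s+p .
\end{align*}
These add up to $p$, which proves \eqref{dec}. By \eqref{ker} and \eqref{dec}, the function $I=S-tR$ has the required properties.
\end{proof}

Let $x(u)$ be the solution of
$$
x'(u)^2=\Delta(x(u)),\qquad x(0)=0,\qquad x'(0)=t .
$$
By the classical inversion of elliptic integrals \cite[Chap.~20]{WW}, $x(u)$ is an elliptic function of order two. Since the four roots of $\Delta$ are real, its period lattice is generated by $2\pi i\Omega$ and a positive real period. As $u$ runs from $0$ to $2\delta$, the value $x(u)$ rises from $0$ to $x_1$ and falls back to $0$, and $x(2\delta-u)=x(u)$. In particular the real period exceeds $2\delta$. So the zeros of $x(u)$ in the strip $0\leq\operatorname{Re}u\leq2\delta$ are $0$ and $2\delta$ modulo $2\pi i\Omega$.

\begin{lem}\label{wp}
Let $\wp$ be the Weierstrass function with periods $2\delta$ and $2\pi i\Omega$. For small $t$, the difference $I(x(u))-\wp(u)$ is constant near $u=0$.
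\end{lem}
\begin{proof}
We first check that $x(u)$ is small on the strip. For $|x|\leq1$ we have $|\Delta(x)|\leq16(|x|+t)^2$, and for real $u\in[0,2\delta]$ we have $0\leq x(u)<2t$. Gronwall's inequality along vertical segments of length $2\pi\Omega$ gives
$$
|x(u)|+t\leq3t\,e^{8\pi\Omega}<\tfrac12\qquad(0\leq\operatorname{Re}u\leq2\delta)
$$
for small $t$. By periodicity, $|x(u)|<\frac12$ on a slightly wider strip $-\epsilon<\operatorname{Re}u<2\delta+\epsilon$. There $Z(u)=I(x(u))$ is meromorphic, and
$$
Z(u+2\pi i\Omega)=Z(u)=Z(2\delta-u).
$$

Next we show that $Z$ is even. As a quadratic in $y$, the symmetric polynomial $K$ has discriminant $\Delta(x)$. So its partial derivatives satisfy $K_y^2=\Delta(x)$ and $K_x^2=\Delta(y)$ on the curve $K=0$. The solution of $x'=-K_y$, $y'=K_x$ starting at $(0,0)$ stays on this curve and has initial velocity $(t,-t)$. It is therefore $(x(u),x(-u))$. Lemma \ref{inv} gives $Z(-u)=Z(u)$ near $0$, and hence for $|\operatorname{Re}u|<\epsilon$.

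It follows that $Z(u+2\delta)=Z(-u)=Z(u)$ for $|\operatorname{Re}u|<\epsilon$. So $Z$ extends to an elliptic function with periods $2\delta$ and $2\pi i\Omega$. Its poles come from the zeros of $x(u)$ in the strip, so they are the points of the lattice generated by these two periods. Since $Z$ is even and $x(u)\sim tu$, \eqref{Iexp} gives $Z(u)=u^{-2}+O(1)$. Thus $Z-\wp$ is an elliptic function without poles, that is, a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We compare the coefficients of $u^2$ in Lemma \ref{wp}. For $\wp$ this coefficient is
\begin{equation}\label{lhs}
3\sum_{(m,n)\neq(0,0)}\frac1{(2\delta m+2\pi i\Omega n)^4}
=\frac{3}{(2\pi\Omega)^4}\cdot\frac{\pi^4}{45}\,E_4(Q)=\frac{E_4(Q)}{240\,\Omega^4}.
\end{equation}
To expand $I(x(u))$, put $Y=t/x(u)-b/2$. The equation for $x(u)$ becomes $Y'^2=Y^4+AY^2+BY+C$, where
$$
A=-\frac{b^2}2-2t,\qquad B=-4t(b-t),\qquad C=\frac{b^4}{16}-\frac{3tb^2}2+2t^2b+t^2 .
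$$
Solving term by term, we find
$$
Y=\frac1u-\frac A6u-\frac B8u^2+\Big(\frac{7A^2}{360}-\frac C{10}\Big)u^3+O(u^4),
$$
and $x(u)=tu-\frac12tb\,u^2+O(u^3)$. The first two terms of \eqref{Iexp} add up to $Y^2-b^2/4$. So the coefficient of $u^2$ in $I(x(u))$ is
$$
\frac{A^2}{15}-\frac C5+\frac{tb(b-t)}2+t^2(1-tF_3)
=\frac{b^4+224\,tb^2-216\,t^2b+256\,t^2}{240}-t^3F_3 .
$$
Equating this with \eqref{lhs} proves the theorem.
\end{proof}

\begin{ex}
For $c=1$ the integrals have the expansions
\begin{align*}
\Omega&=1+5t+43t^2+461t^3+5491t^4+\cdots,\\
Q&=t+9t^2+93t^3+1066t^4+\cdots .
\end{align*}
Hence $E_4(Q)/\Omega^4=1+220t-402t^2+196t^3-479t^4+\cdots$, and Theorem \ref{exact} gives $F_3(t,1)=1+2t+\cdots$. The numbers $|NCL_3(n)|$ begin $1,2,6,24,120,714,4860$.
\end{ex}

\begin{cor}
For each $c>0$ the series $F_3(t,c)$ is D-algebraic. In particular, the generating function of $3$-noncrossing linked partitions is D-algebraic but not D-finite.
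\end{cor}
\begin{proof}
Up to constant factors, $\Omega$ and $\delta$ are the integrals of $dx/\sqrt\Delta$ along a contour around $[x_1,x_2]$ and along a loop from $0$ around $x_1$. Their derivatives in $t$ are integrals of forms $p(x)\Delta^{-j-1/2}dx$ with $p\in\mathbb R(t)[x]$. By Hermite reduction, each such form is an $\mathbb R(t)$-linear combination of the forms $x^i\,dx/\sqrt\Delta$, $i=0,1,2$, and of differentials of functions $\tilde p(x)\Delta^{-l+1/2}$. The boundary terms lie in $\mathbb R(t)$, because $\Delta(0)=t^2$. So $\Omega$ and $\delta$ satisfy linear differential equations over $\mathbb R(t)$.

The series $E_4$ is D-algebraic by Ramanujan's differential equations, and D-algebraic functions are closed under field operations and composition. Now apply Theorems \ref{exact} and \ref{nonD}.
\end{proof}

\section{Linked partitions on a circle}

In this section we take $k=2$ and vary the order of the vertices. Let $\sigma$ be an arrangement of $[n]$ on a circle, and draw the arcs of a linked partition as chords. Denote by $NCL(\sigma)$ the set of linked partitions in which no two chords cross. For the natural order this is $NCL_2(n)$. We read $\sigma$ clockwise as a word beginning with $1$, and call it \emph{unimodal} if this word increases up to $n$ and decreases afterwards.

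For $v\in[n]$, let $T(v)$ be the longest factor of the word that has $v$ as its smallest letter. Any two of these factors are nested or disjoint. Deleting $v$ from $T(v)$ leaves at most two factors, each of the form $T(w)$, and we call $v=p(w)$ the \emph{parent} of these $w$. This defines the usual increasing binary tree of the word. It is a path descending from $1$ if and only if $\sigma$ is unimodal. The vectors in the next proposition are a form of the parking distributions on trees of Butler, Graham and Yan \cite{BGY}.

\begin{prop}\label{park}
The connected members of $NCL(\sigma)$ are in bijection with the vectors $(m_2,\dots,m_n)$ of nonnegative integers with sum $n-1$ such that
\begin{equation}\label{ineq}
\sum_{w\in T(v)}m_w\leq|T(v)|\qquad(2\leq v\leq n).
\end{equation}
\end{prop}
\begin{proof}
Let $\pi\in NCL(\sigma)$ be connected, so that each $j\geq2$ has exactly one smaller neighbor $i$. Then $j\in T(i)$. Otherwise some $v<i$ would stand between $i$ and $j$ in the word, and the decreasing path from $v$ to $1$ would cross the chord $ij$.

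Let $m_v$ be the number of letters of $T(v)$ joined to $p(v)$. These numbers add up to $n-1$. Let $O(v)$ be the set of letters of $T(v)$ whose smaller neighbor lies outside $T(v)$. Then
$$
m_v\leq|O(v)|=|T(v)|-\sum_{w\in T(v),\,w\neq v}m_w ,
$$
which is \eqref{ineq}. A letter of $O(v)$ that is not joined to $p(v)$ is joined to a letter outside $T(p(v))$. As there are no crossings, the letters of $T(v)$ joined to $p(v)$ are the $m_v$ letters of $O(v)$ nearest to $p(v)$ in the word.

Hence $\pi$ is recovered by the following rule. For $v=n,n-1,\dots,2$, join $p(v)$ to the $m_v$ nearest letters of $T(v)$ that do not yet have a smaller neighbor. By \eqref{ineq}, this rule can be carried out for every vector in the statement, and it produces $n-1$ arcs. A letter strictly between the ends of an arc drawn at step $v$ is at least $v$, and has a smaller neighbor after that step. So it is not an endpoint of any arc drawn at a later step, and the result is noncrossing.
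\end{proof}

\begin{thm}
For every arrangement $\sigma$ of $[n]$ we have $|NCL(\sigma)|\leq r_{n-1}$. Equality holds if and only if $\sigma$ is unimodal.
\end{thm}
\begin{proof}
Send a vector of Proposition \ref{park} to the lattice path $N^{m_2}E\,N^{m_3}E\cdots N^{m_n}E$, where $N$ and $E$ are North and East steps. For the natural order this is the map $\phi$. Each set $\{j+1,\dots,n\}$ is a disjoint union of factors $T(v)$, so \eqref{ineq} gives $m_{j+1}+\dots+m_n\leq n-j$. Thus we obtain a Dyck path.

If $\sigma$ is unimodal, then $T(v)$ consists of $v,\dots,n$, and every Dyck path occurs. Otherwise the tree has a leaf $v$ with $1<v<n$. The vector with $m_v=2$, $m_n=0$ and all other entries $1$ then gives a Dyck path, but violates \eqref{ineq}. So the number of connected members of $NCL(\sigma)$ is at most the Catalan number $C_{n-1}$, with equality exactly when $\sigma$ is unimodal.

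An arbitrary member of $NCL(\sigma)$ consists of a noncrossing partition $P$ of the $n$ points of the circle, together with a connected noncrossing linked partition of each block. Therefore
$$
|NCL(\sigma)|\leq\sum_{P}\prod_{B\in P}C_{|B|-1},
$$
and the right side depends only on $n$. The restriction of a unimodal arrangement to a subset is unimodal, so equality holds for unimodal $\sigma$. For any other $\sigma$, the partition with one block makes the inequality strict. Taking the natural order and applying Dykema's theorem, we see that the right side is $r_{n-1}$.
\end{proof}

\textsc{Remark}. The equality for unimodal arrangements can also be read from Rubey's theorem on moon polyominoes \cite{Rubey}. The new part is the strict inequality for all other arrangements.

\end{document}
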